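# Absence and existence of nontrivial eigenvalues of the Liouvillian of open quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the Liouvillian of a one-particle open system has complex eigenvalues that are not differences of eigenvalues of the Hamiltonian. Nakano, Hatano and Petrosky suggested that it does for a T-type quantum dot. We prove that it does not, on any Riemann sheet, for any finite dot with any number of identical uniform leads. The proof extends to arbitrary periodic leads under a threshold condition. We solve the T-type dot in elliptic integrals and find exactly nine eigenvalues. Its associated two-particle Hamiltonian does have a nontrivial eigenvalue, but this is a zero of the projected Liouvillian resolvent. Finally, we show that nontrivial eigenvalues exist once the potential is not compact. We construct them for an exponentially decaying potential, and for a positive Hamiltonian whose Green's function has no complex singularity at all.

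## I. Introduction

An open quantum system with a compact potential has resonant states, whose complex energies follow from the Siegert boundary condition [1] or from Feshbach's effective Hamiltonian [2]. These energies are poles of the Green's function continued through the continuum. Reference [3] reviews the theory for tight-binding models.

The same continuation applies to the Liouvillian $L\rho=[H,\rho]$, whose complex eigenvalues give relaxation rates. Nakano, Hatano and Petrosky [4] called such an eigenvalue *nontrivial* if it is not a difference $E_\alpha-E_\beta$ of discrete, possibly complex, eigenvalues of $H$. For a T-type dot they mapped the environmental block $QLQ$ of the Liouvillian to an interacting two-particle Hamiltonian, and took the interaction as evidence for nontrivial eigenvalues. The question was taken up again in Ref. [5]. To our knowledge it has not been settled.

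Several related results are known. The real spectrum of $L$ is determined by that of $H$ [6], and complex spectral decompositions of $L$ have been built from the resonances of $H$ [7]. The resolvent of $L$ is a convolution, and the singularities of a convolution lie at sums of singularities of the factors. This goes back to Hurwitz [8], and Refs. [9–11] give versions for other sheets and formulas for the monodromy. The location theorem does not answer the question, because it allows a pole at a difference involving a branch point. We will see that such poles can occur. Relaxation rates have also been derived for systems with infinitely many particles [12,13] and after a partial trace over an infinite environment [14]. Those settings differ from the one-particle problem considered here.

In the present paper we answer the question in both directions, without approximation. For a compact potential and identical leads there is no nontrivial eigenvalue, which disproves the suggestion of Ref. [4]. Nontrivial eigenvalues do exist when the compact potential is replaced by an exponentially decaying one.

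Section II gives the models and definitions, and Sec. III proves the absence theorem. Section IV solves the T-type dot, and Sec. V explains what the two-particle interaction produces. Section VI constructs systems with nontrivial eigenvalues. The appendices contain a lemma on Laplace transforms and the reduction to elliptic integrals.

## II. Model and approach

Let $H$ be a self-adjoint one-particle lattice Hamiltonian, and let $P_{\rm s}$ project onto a finite set of sites. As in Ref. [4], we write $(A\times B)\rho=A\rho B$ and $|x,y\rangle\!\rangle=|x\rangle\langle y|$, so that

$$L=H\times1-1\times H,\qquad P=P_{\rm s}\times P_{\rm s},\qquad Q=1-P .$$

We study the finite matrices

$$G(E)=P_{\rm s}\frac1{E-H}P_{\rm s},\qquad F(z)=P\frac1{z-L}P=\frac1{z-L_{\rm eff}(z)},\tag{1}$$

where $L_{\rm eff}=PLP+PLQ(z-QLQ)^{-1}QLP$ is the Feshbach operator. A *branch* of $G$ or $F$ is its analytic continuation along any path.

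If a branch of $L_{\rm eff}$ is holomorphic at $z_0$ and $L_{\rm eff}(z_0)\rho=z_0\rho$ has a nonzero solution, then $F$ has a pole at $z_0$. We therefore call a point an *eigenvalue* of $L$ if some branch of $F$ has a pole there. Eigenvalues of $H$ are defined likewise from $G$. We also admit a pole sitting on a branch point, meaning a negative integer power in the local expansion. This convention only strengthens the absence theorem. The nontrivial eigenvalues of Sec. VI are isolated poles.

When $P_{\rm s}=|d\rangle\langle d|$ is a single dot site, let $\mu$ be the spectral measure of $H$ in $|d\rangle$ and let $A(\tau)=\int e^{-iE\tau}d\mu(E)$ be the survival amplitude. For $\operatorname{Im}z>0$,

$$F(z)=\iint\frac{d\mu(E')\,d\mu(E)}{z-E'+E}=-i\int_0^\infty e^{iz\tau}|A(\tau)|^2d\tau .\tag{2}$$

We say that $H$ has a *compact potential* if, up to finitely many matrix elements, it is the direct sum of a finite cluster and finitely many half-infinite periodic leads with finite-range hopping.

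In this case $G$ is algebraic. Indeed, each element of the Green's function of a doubly infinite periodic chain is a contour integral of a rational function of $E$ and $e^{ik}$, and so is algebraic in $E$. Cutting such chains and attaching the cluster are finite-rank perturbations. The Dyson equation then expresses $G$ rationally through $E$ and finitely many of these elements.

Let $\Sigma$ be the finite set of points where some branch of $G$ is singular. Near each such point, every branch has a convergent expansion in fractional powers. We use the following condition.

**(R)** Every branch of $G$ is $O(|E-e|^{-1})$ at each of its branch points $e$.

Condition (R) is automatic if all leads are uniform chains with the same hopping $-t$, whatever the dot. The free Green's function is then $\lambda^{|x-y|}/w$, with $w=\sqrt{E^2-4t^2}$ and $\lambda=(w-E)/2t$. Hence $G$ is rational in $E$ and $w$. Its only possible branch points are $\pm2t$. Both lie on the boundary of the physical sheet, where $\|G\|\le1/|\operatorname{Im}E|$, and this gives (R).

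## III. Absence of nontrivial eigenvalues for compact potentials

Our first main result is the following.

**Theorem 1.** *Let $H$ have a compact potential and satisfy (R). Then $L$ has no nontrivial eigenvalue on any sheet.*

*More precisely, $F$ continues along every path that avoids $\Sigma-\Sigma$. For any $z_0\in\Sigma-\Sigma$ and any branch, as $u\to0$ along a ray,*

$$F(z_0+u)=M(u)+N(u)+o(|u|^{-1}).\tag{3}$$

*Here $M$ is a finite sum of negative integer powers of $u$, and $N$ is a finite sum of noninteger powers. We have $M=0$ unless $z_0$ is a difference of eigenvalues of $H$.*

*If the poles $E_\alpha$ of $G$ on all sheets are simple, with residues $R_\alpha$, then*

$$M(u)=\frac1u\sum_{E_\alpha-E_\beta=z_0}n_{\alpha\beta}\,R_\alpha\times R_\beta ,\qquad n_{\alpha\beta}\in\mathbb Z .\tag{4}$$

*If in addition $G$ is bounded at its branch points, then $F(z_0+u)-M(u)$ is bounded.*

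The theorem allows exceptional points, embedded eigenvalues and threshold resonances. Equation (4) shows that the residues, as well as the eigenvalues, are built from those of $H$.

**Step 1: continuation.** This step is the standard contour argument for convolutions [8,9]. Take $R$ larger than $\|H\|$ and $\max_{e\in\Sigma}|e|$, and let $\mathcal C$ be the circle $|E|=R$. The operators $H\times1$ and $1\times H$ commute. For $|z|>2R$, Cauchy's formula therefore gives

$$F(z)=\frac1{2\pi i}\oint_{\mathcal C}G(E+z)\times G(E)\,dE .\tag{5}$$

Let $z(s)$ be a smooth path starting in this region. Suppose that $\mathcal C_s$ is a continuous deformation of $\mathcal C$ avoiding $\Sigma\cup(\Sigma-z(s))$. Both factors in Eq. (5) continue along the deformation and remain single-valued on $\mathcal C_s$. Thus Eq. (5) gives the continuation of $F$.

If the path avoids $\Sigma-\Sigma$, the sets $\Sigma$ and $\Sigma-z(s)$ never meet. Choose a smooth, compactly supported function $\chi(E,s)$ that equals $0$ on the first set and $1$ on the second. The flow $\dot E=-\dot z(s)\chi(E,s)$ fixes $\Sigma$ and transports $\Sigma-z(s)$, so it supplies the deformation $\mathcal C_s$.

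**Step 2: localization.** Draw discs of radius $r$ around the points of $\Sigma\cup(\Sigma-z_0)$, with $r$ so small that the doubled discs are disjoint. Write $u=\epsilon u_1$, with $0<|u_1|<r/2$ and $0<\epsilon\le1$. At $\epsilon=1$, put the contour in general position, so that the circles cut it into finitely many arcs.

The arcs outside the discs can be kept fixed. Their contributions are holomorphic at $u=0$.

In a disc with center $e$, put $x=E-e$. An arc $\ell_{u_1}$ inside this disc has its endpoints on $|x|=r$ and avoids $0$ and $-u_1$. Define $\ell_u$ as the scaled arc $\epsilon\ell_{u_1}$, joined to the original endpoints by radial segments. This deformation avoids $0$ and $-u$. It remains to study

$$I(u)=\frac1{2\pi i}\int_{\ell_u}f(x+u)\times g(x)\,dx,\tag{6}$$

where $f$ and $g$ are local expansions of branches of $G$ at $e+z_0$ and at $e$.

Split $f=f_0+f_*$ and $g=g_0+g_*$ into integer and noninteger powers. The functions $f_0$ and $g_0$ are meromorphic. By (R), all exponents in $f_*$ and $g_*$ are at least $\delta-1$, for some $0<\delta<1/2$.

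**Step 3: the local integrals.** There are three types of terms.

*(a) The term $f_0\times g_0$.* Close $\ell_u$ by a fixed arc of the circle $|x|=r$, whose contribution is holomorphic at $u=0$. The closed integral is an integer combination of the residues at $0$ and $-u$. The sum of these two residues is an integral over the whole circle, and so is also holomorphic at $u=0$. Hence this part of $I(u)$ equals

$$n\operatorname*{Res}_{x=0}\big[f_0(x+u)\times g_0(x)\big]+\text{holomorphic},\qquad n\in\mathbb Z .\tag{7}$$

This is meromorphic in $u$. It has a pole only if both $f_0$ and $g_0$ have poles, in which case $e+z_0$ and $e$ are eigenvalues of $H$. For simple poles its principal part is $nR_\alpha\times R_\beta/u$.

*(b) The mixed terms.* For $f_0\times g_*$, substitute $x=y^m$, where $m$ is a common denominator of the exponents. These exponents exceed $-1$, so $g_*(x)\,dx$ is holomorphic in $y$. Close the lifted arc along the boundary of the $y$-disc. The only poles are at $y^m=-u$.

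Let $f_{-k}$ be the coefficient of $x^{-k}$ in $f_0$. Each residue has the form

$$\sum_{k\ge1}\frac{f_{-k}\times g_*^{(k-1)}(-u)}{(k-1)!},\tag{8}$$

for some determination of $g_*$. The sum is finite, and its expansion contains only noninteger powers of $u$. The term $f_*\times g_0$ is treated in the same way with $x+u=y^m$.

*(c) The term $f_*\times g_*$.* The integrand is bounded by a constant times $|x|^{\delta-1}|x+u|^{\delta-1}$. By scaling, the arc $\epsilon\ell_{u_1}$ contributes $O(\epsilon^{2\delta-1})$. On the radial segments $|x+u|\ge|x|/2$, so they contribute

$$O\Big(\int_{\epsilon r}^r s^{2\delta-2}ds\Big)=O(\epsilon^{2\delta-1}).$$

Both contributions are $o(|u|^{-1})$.

Summing over the arcs proves Eqs. (3) and (4), since only case (a) contributes to $M$. If the poles are simple and $G$ is bounded at its branch points, then $f_*$ and $g_*$ are bounded, and so are the contributions (b) and (c). ∎

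## IV. Exact solution of the T-type quantum dot

The model of Ref. [4] is

$$H=-t\sum_{x\in\mathbb Z}(c_{x+1}^\dagger c_x+c_x^\dagger c_{x+1})-t_1(d^\dagger c_0+c_0^\dagger d),\qquad t,t_1>0,$$

with $P_{\rm s}=|d\rangle\langle d|$. Its Green's function is

$$G(E)=\frac1{E-t_1^2/w}=\frac{Ew^2+t_1^2w}{D(E)},\qquad D(E)=E^2(E^2-4t^2)-t_1^4 .\tag{9}$$

The eigenvalues $E_\alpha$ are the four zeros of $D$. They are the bound states $\pm E_b$ and the second-sheet poles $\pm i\gamma$, where

$$E_b^2=\sqrt{4t^4+t_1^4}+2t^2,\qquad \gamma^2=\sqrt{4t^4+t_1^4}-2t^2 .$$

The residues are

$$r_\alpha=\frac{E_\alpha^2-4t^2}{2(E_\alpha^2-2t^2)}>0 .$$

We write $r_b$ for the residue at $\pm E_b$, and $r_\gamma=1-r_b$ for the one at $\pm i\gamma$. The measure $\mu$ has atoms $r_b$ at $\pm E_b$. On the band its density is

$$\sigma(E)=-\frac{t_1^2\,\omega(E)}{\pi D(E)},\qquad \omega(E)=\sqrt{4t^2-E^2}.\tag{10}$$

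Let $G_c(E)=G(E)-2r_bE/(E^2-E_b^2)$ be the continuum part of $G$, and let

$$\Pi(n|m)=\int_0^{\pi/2}\frac{d\theta}{(1-n\sin^2\theta)\sqrt{1-m\sin^2\theta}} .$$

**Theorem 2.** *The effective Liouvillian is $L_{\rm eff}=z-1/F$. For real $z>2E_b$, with the physical branches of $G$ and $G_c$,*

$$\begin{aligned}F(z)={}&r_b\,[G(z+E_b)+G(z-E_b)]+\frac12\sum_\alpha r_\alpha G_c(z-E_\alpha)\\&-\frac{2t_1^4}{\pi(z+4t)}\sum_\alpha\frac{(E_\alpha+2t)(z+E_\alpha-2t)(z+2E_\alpha)}{D'(E_\alpha)\,D(z+E_\alpha)}\,\Pi(n_\alpha|m),\end{aligned}\tag{11}$$

*where*

$$m=\frac{16tz}{(z+4t)^2},\qquad n_\alpha=\frac{4tz}{(2t-E_\alpha)(z+E_\alpha+2t)} .$$

*Over all sheets, $L$ has exactly nine distinct eigenvalues:*

$$0,\qquad\pm2E_b,\qquad\pm2i\gamma,\qquad E_b\pm i\gamma,\qquad -E_b\pm i\gamma .\tag{12}$$

*At any other point, every branch of $F$ stays bounded along every ray of approach.*

*Proof.* Equation (11) is derived in Appendix B. The poles of $G$ are simple, and $G$ vanishes at $\pm2t$. Theorem 1 therefore gives the last assertion and excludes eigenvalues outside the list (12).

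It remains to show that all nine occur. By Eq. (2), $F$ is the Cauchy transform of a measure with atoms $2r_b^2$ at $0$ and $r_b^2$ at $\pm2E_b$. This gives the three real eigenvalues.

For the others, push the band integral in $A(\tau)$ into the lower half-plane. For $\tau>0$,

$$A(\tau)=r_b(e^{-iE_b\tau}+e^{iE_b\tau})+r_\gamma e^{-\gamma\tau}+\sum_\pm e^{\mp2it\tau}B_\pm(\tau),$$

$$B_\pm(\tau)=\pm i\int_0^\infty\sigma(\pm2t-iy)\,e^{-y\tau}dy .\tag{13}$$

The ray of integration can be rotated through a small angle. Hence $B_\pm$ are holomorphic and bounded in a sector $|\arg\tau|<\Theta$ with $\Theta>\pi/2$.

Every term of $|A|^2$ that contains a factor $B_\pm$ or its conjugate has the form $e^{-ic\tau}b(\tau)$, with $c$ real or $c=\pm2t-i\gamma$. By Appendix A, its transform is holomorphic at $-2i\gamma$ and at $\pm E_b-i\gamma$ when we descend to these points along a vertical line just to their right.

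The purely exponential terms give a pole at $-2i\gamma$ with residue $r_\gamma^2$, and poles at $\pm E_b-i\gamma$ with residue $2r_br_\gamma$. The symmetry $F(\bar z)=\overline{F(z)}$ gives the remaining three. ∎

The boundedness statement shows that $z-L_{\rm eff}(z)$ does not even tend to zero at a nontrivial point. Admitting solutions at branch points therefore does not rescue the suggestion of Ref. [4].

## V. Nontrivial eigenvalue of the two-particle Hamiltonian

The interacting two-particle Hamiltonian of Ref. [4] is $QLQ$. Its interaction comes from removing the state $|d,d\rangle\!\rangle$ and is absent from $L$ itself. The interaction does create a nontrivial eigenvalue, but of $QLQ$.

**Theorem 3.** *For all $t,t_1>0$, the operator $QLQ$ of the T-type dot has an eigenvalue $z_*\in(E_b+2t,\,2E_b)$ with a normalizable eigenvector. It is not a difference of eigenvalues of $H$, and $F(z_*)=0$.*

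*Proof.* Put $z_1=E_b+2t$. The spectrum of $L$ lies in $[-z_1,z_1]\cup\{\pm2E_b\}$. By Eq. (2), $F$ is the Cauchy transform of an even probability measure with atoms $r_b^2$ at $\pm2E_b$. On $(z_1,2E_b)$ it is therefore strictly decreasing, and it tends to $-\infty$ at the right end.

We have $z/(z^2-x^2)\ge1/z$ for $|x|<z$. Applying this to the part of the measure in $[-z_1,z_1]$ gives

$$F(z)\ge\frac{1-2r_b^2}{z}-\frac{r_b^2}{2E_b-z}.$$

With $v=E_b/t>2$, the right-hand side at $z=z_1$ equals

$$\frac{v\,(v^3-4v^2+16)}{4z_1(v^2-2)^2}.$$

This is positive, because the minimum of the cubic on $v>0$ is $176/27$. Thus $F$ has exactly one zero $z_*$ in the interval. It is not in the list (12).

The vector $X=(z_*-L)^{-1}|d,d\rangle\!\rangle$ is nonzero and normalizable. Since $PX=F(z_*)|d,d\rangle\!\rangle=0$, we have $X=QX$. Applying $Q$ to $(z_*-L)X=|d,d\rangle\!\rangle$ gives $QLQ\,X=z_*X$. ∎

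The point $z_*$ is a pole of $L_{\rm eff}$ and lies in the resolvent set of $L$. A nontrivial eigenvalue of the two-particle problem therefore need not be an eigenvalue of the Liouvillian.

## VI. Open systems with nontrivial eigenvalues

We now attach the dot $d\equiv0$ to the end of a nonuniform chain:

$$H=\sum_{x\ge0}\Big[\varepsilon_x\,c_x^\dagger c_x-t_x\,(c_{x+1}^\dagger c_x+c_x^\dagger c_{x+1})\Big],\qquad t_x>0 .\tag{14}$$

Any probability density $\sigma$ with an exponential moment is the spectral density at $d$ of exactly one such chain, which is essentially self-adjoint on finitely supported vectors [15]. In the energy representation, the site $|x\rangle$ is the orthonormal polynomial $p_x(E)$ of degree $x$. It therefore suffices to specify $\sigma$.

### A. A Hamiltonian without complex singularities

**Theorem 4.** *For every $\Gamma>0$ there is a chain (14) with $H\ge0$ that has the following properties, for every finite $P_{\rm s}$. The only singularity of $G$, on any sheet, is a logarithmic branch point at $E=0$, so $H$ has no eigenvalue. Yet a branch of $F$ has an isolated pole at $z=-i\Gamma$.*

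*Proof.* Choose $a,\kappa>0$ with $a/\kappa=\Gamma$. With a normalization constant $C$, put

$$\sigma(E)=Ce^{-aE}\,(1+\cos\kappa E^2),\qquad E\ge0 .\tag{15}$$

The elements of $G$ are Cauchy transforms over $[0,\infty)$ of the entire functions $p_kp_l\sigma$. Each equals $p_kp_l\sigma\log(-E)$ plus an entire function. This proves the claim about $G$.

For the dot element of $F$, Eq. (2) reads $F(z)=\int\nu(x)\,dx/(z-x)$. For $x>0$,

$$\nu(x)=\int_0^\infty\sigma(E+x)\sigma(E)\,dE=C^2e^{-ax}\sum_{j,j'=0,\pm1}2^{-|j|-|j'|}\int_0^\infty e^{-2aE+i\kappa[j(E+x)^2-j'E^2]}dE .$$

If $j\ne j'$, rotate the ray of integration by $\frac\pi4\operatorname{sgn}(j-j')$. The integrand acquires Gaussian decay, so the integral is entire in $x$. If $j=j'$, the integral is elementary. We obtain

$$\nu(x)=\frac{C^2e^{-ax}}8\left[\frac{e^{i\kappa x^2}}{a-i\kappa x}+\frac{e^{-i\kappa x^2}}{a+i\kappa x}\right]+\text{entire}.\tag{16}$$

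Continuing $F$ downward through the positive real axis adds $-2\pi i\,\nu(z)$ to the physical branch, which is holomorphic in the lower half-plane. Hence

$$F(z)=\frac{\pi C^2}{4\kappa}\,\frac1{z+i\Gamma}+O(1)\qquad(z\to-i\Gamma).\tag{17}$$

For the element $\langle\!\langle k,l|F|k',l'\rangle\!\rangle$, the integrand of $\nu$ is multiplied by $(p_kp_{k'})(E+x)\,(p_lp_{l'})(E)$. This is a polynomial in $E$ of degree $K=k+k'+l+l'$, with a constant nonzero leading coefficient. The same computation gives a pole of order $K+1$ at $-i\Gamma$. ∎

For $P_{\rm s}=|d\rangle\langle d|$, Eq. (17) means that $L_{\rm eff}$ is holomorphic at $-i\Gamma$ and that $L_{\rm eff}(-i\Gamma)=-i\Gamma$. This is an exact solution of the Feshbach equation of Ref. [4].

The mechanism can be read from Eq. (15). The factor $\cos\kappa E^2$ describes an echo in which the component of energy $E$ returns after a delay $2\kappa E$. The exponential distribution in energy is thereby converted into an exponential decay in time, with no resonant state involved. Mathematically, the pole comes from $E=\infty$, like the second-type singularities of Feynman integrals [16].

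### B. An exponentially decaying potential

The preceding Hamiltonian is unbounded. The next one differs from a uniform lead only by an exponentially small tail.

**Theorem 5.** *Let $\operatorname{Im}z_0<0$ and $0<|\operatorname{Re}z_0|<4t$. There is a chain (14), with $\varepsilon_x$ and $t_x-t$ decaying exponentially, that has the following properties for $P_{\rm s}=|d\rangle\langle d|$. No branch of $G$ has a pole, and a branch of $F$ has a simple isolated pole at $z_0$.*

*Proof.* Choose $\zeta_1,\zeta_2$ in the lower half-plane with $\zeta_1-\bar\zeta_2=z_0$ and with real parts $\xi_1,\xi_2\in(-2t,2t)$. By avoiding finitely many values of $\xi_2$, we arrange that $\xi_1-\xi_2$ is the only representation of $\operatorname{Re}z_0$ as a difference of elements of $\{\pm2t,\xi_1,\xi_2\}$.

*The chain.* Put

$$s_1(E)=(E-\zeta_1)^{-5/2},\qquad s_2(E)=(E-\zeta_2)^{1/2},$$

with cuts running vertically downward. Continue $\omega$ from the band into both half-planes. Let $\mathcal C_j$ be a narrow counterclockwise hairpin around the $j$th cut. For $E$ outside the hairpins, define

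$$k(E)=\sum_{j=1}^2\frac1{2\pi i}\int_{\mathcal C_j}\frac{s_j(x)}{\omega(x)}\,\frac{dx}{E-x}.\tag{18}$$

The integrals converge because $s_j/\omega=O(|x|^{-1/2})$. Shrinking the hairpins shows that $k$ is holomorphic off the two cuts. Widening them shows that $k-s_j/\omega$ is holomorphic near the $j$th cut, and that $k$ is bounded at infinity.

For sufficiently small $\eta>0$, set

$$\sigma(E)=\omega(E)h(E),\qquad h(E)=C\Big[1+\eta\,k(E)+\eta\,\overline{k(\bar E)}\Big],\qquad |E|\le2t .\tag{19}$$

Then $h$ is positive on the closed band and holomorphic near it. The constant $C$ normalizes $\sigma$.

We use a theorem of Damanik and Simon (Ref. [17], Theorem 1.5), in units $t=1$. For a chain without bound states, the Jost function is the outer function $u$ with

$$|u(e^{i\theta})|^2=\frac{\sin\theta}{\pi\sigma(2\cos\theta)},\qquad 0<\theta<\pi .$$

If $u$ is holomorphic in a disc of radius $R>1$ and has no zero in the closed unit disc, the theorem gives $\limsup(|t_x-1|+|\varepsilon_x|)^{1/2x}\le1/R$.

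Here $|u|^2=1/[2\pi h(2\cos\theta)]$. Its logarithm is real analytic and periodic, so its Fourier coefficients decay exponentially. The hypothesis therefore holds, and the potential decays exponentially.

*The Hamiltonian.* Crossing the band changes $G$ by $\pm2\pi i\sigma$. Crossing the $j$th cut changes $k$ by $\pm2s_j/\omega$. Every branch of $G$ is therefore the physical branch plus a linear combination of $\omega$, $\omega k$, $s_1$, $s_2$ and their reflections in the real axis.

Such a branch is bounded at $\pm2t$. Near $\zeta_j$ it is a holomorphic function plus a multiple of $s_j$, and similarly near $\bar\zeta_j$. It has no other singularity. Since the exponents of $s_j$ are half-integers, no branch has a pole.

*The Liouvillian.* Push the integral for $A(\tau)$ downward. Near the $j$th cut, $\sigma-C\eta s_j$ is holomorphic. Hankel's formula for $1/\Gamma(\cdot)$ then gives, for $\tau>0$,

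$$A(\tau)=c_1\tau^{3/2}e^{-i\zeta_1\tau}+c_2\tau^{-3/2}e^{-i\zeta_2\tau}+\sum_\pm e^{\mp2it\tau}B_\pm(\tau),\qquad c_1c_2\ne0 .\tag{20}$$

Here $B_\pm$ are given by Eq. (13) with the present $\sigma$, which grows at most linearly on the rays. They are holomorphic for $\operatorname{Re}\tau>0$ and bounded at infinity in every smaller sector.

In $|A|^2$, the powers of $\tau$ cancel in the term $c_1\bar c_2e^{-iz_0\tau}$. Every other term has the form $e^{-ic\tau}b(\tau)$ with $\operatorname{Re}c\ne\operatorname{Re}z_0$. By Appendix A with $\Theta=\pi/2$, the transforms of those terms are holomorphic along the line $\operatorname{Re}z=\operatorname{Re}z_0$. Descending this line, we find

$$F(z)=\frac{c_1\bar c_2}{z-z_0}+\text{holomorphic}$$

near $z_0$. ∎

The eigenvalue $z_0$ remains nontrivial even if every point where $G$ is unbounded is counted as an eigenvalue of $H$. The only such points are $\zeta_1$ and $\bar\zeta_1$, and their differences have zero real part.

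This example also shows why the location of singularities could not decide the question. Two branch points can combine into an isolated pole, and Step 3 of Sec. III is what excludes this for compact potentials.

## VII. Summary

For a finite dot with identical uniform leads, every eigenvalue of the Liouvillian, on every sheet, is a difference of eigenvalues of the Hamiltonian. The same holds for general periodic leads under condition (R). We do not know whether (R) can be dropped for those leads.

The T-type dot has exactly the nine eigenvalues (12), and Eq. (11) gives its effective Liouvillian in closed form. Its two-particle Hamiltonian has a nontrivial eigenvalue at every coupling, but this is not an eigenvalue of $L$.

Nontrivial eigenvalues do exist in one-particle open systems whose potential is not compact. An exponentially decaying potential suffices. For an unbounded positive Hamiltonian, they can occur even when the Green's function has no complex singularity.

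## Appendix A: Continuation of Laplace transforms

Let $\operatorname{Im}c\le0$ and $\pi/2\le\Theta<\pi$. Suppose that $b(\tau)$ is holomorphic for $|\arg\tau|<\Theta$ and polynomially bounded at infinity in every smaller sector. Then

$$\int_1^\infty e^{i(z-c)\tau}b(\tau)\,d\tau$$

continues holomorphically from $\operatorname{Im}z>0$ to the sector $-\Theta<\arg(z-c)<\pi+\Theta$, regarded as part of the Riemann surface of $\log(z-c)$.

To prove this, integrate along $\tau=1+se^{i\theta}$ with $|\theta|<\Theta$. The integral converges and is holomorphic in the half-plane $0<\arg(z-c)+\theta<\pi$. By Cauchy's theorem, the integrals for nearby values of $\theta$ agree on the overlap of their half-planes. These half-planes cover the sector.

In the applications to Eq. (2), the omitted interval $0\le\tau\le1$ contributes an entire function of $z$.

## Appendix B: Reduction to elliptic integrals

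Let $z>2E_b$. By Eq. (2), $F(z)=\int G(E+z)\,d\mu(E)$. The atoms of $\mu$ give the first term of Eq. (11). In the band integral, use the partial-fraction form of Eq. (9),

$$G(E)=\frac12\sum_\alpha\frac{r_\alpha}{E-E_\alpha}+\frac{t_1^2\,w(E)}{D(E)} .$$

Since $\sigma$ is even, the sum gives the second term of Eq. (11). The remainder is

$$T=-\frac{t_1^4}{\pi}\int_{-2t}^{2t}\frac{\omega(E)\,w(E+z)}{D(E)\,D(E+z)}\,dE .$$

Put $x=E+z/2$, $x_\pm=z/2\pm2t$ and $q_\alpha=E_\alpha+z/2$. Because $D$ is even,

$$T=-\frac{t_1^4}{\pi}\int_{x_-}^{x_+}\frac{\sqrt{Y(x)}}{\prod_\alpha(x^2-q_\alpha^2)}\,dx,\qquad Y(x)=(x_+^2-x^2)(x^2-x_-^2).$$

The four numbers $q_\alpha^2$ are distinct and lie outside $[x_-^2,x_+^2]$. Partial fractions in $x^2$ give

$$\frac{Y(x)}{\prod_\alpha(x^2-q_\alpha^2)}=\sum_\alpha\frac{Y(q_\alpha)}{(x^2-q_\alpha^2)\prod_{\beta\ne\alpha}(q_\alpha^2-q_\beta^2)} .$$

The substitution $x^2=x_+^2-(x_+^2-x_-^2)\sin^2\theta$ yields

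$$\int_{x_-}^{x_+}\frac{dx}{(x^2-q_\alpha^2)\sqrt{Y(x)}}=\frac{\Pi(n_\alpha|m)}{x_+\,(x_+^2-q_\alpha^2)},$$

with $m=1-x_-^2/x_+^2$ and $n_\alpha=(x_+^2-x_-^2)/(x_+^2-q_\alpha^2)$. These are the parameters of Theorem 2. Finally,

$$q_\alpha^2-x_-^2=(E_\alpha+2t)(z+E_\alpha-2t),\qquad\prod_{\beta\ne\alpha}(q_\alpha^2-q_\beta^2)=\frac{D'(E_\alpha)\,D(z+E_\alpha)}{z+2E_\alpha}.$$

Inserting these expressions gives the last term of Eq. (11).
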